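# A short proof of asymptotic equivalence for volatility from noisy observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reiß (2011) proved that noisy discrete observations of a continuous Gaussian martingale are asymptotically equivalent to a Gaussian shift in the square root of the volatility, for Hölder regularity $\alpha>(1+\sqrt5)/4$. We give a short proof that works for all $\alpha>1/2$. The data are embedded in a diffusion whose drift is close to that of a rotated Gaussian shift, and Girsanov's theorem does the rest. The proof also determines exactly how fast the noise level may tend to zero, which corrects the condition in the original statement.

## 1. Introduction

The simplest model for high-frequency prices under microstructure noise is

$$Y_i=X_{i/n}+\varepsilon_i,\qquad X_t=\int_0^t\sigma(u)\,dB_u,\qquad i=1,\dots,n, \tag{1.1}$$

where the Brownian motion $B$ and the errors $\varepsilon_i\sim N(0,\delta^2)$ are independent. For parametric $\sigma$, Gloter and Jacod (2001) established local asymptotic normality at rate $n^{-1/4}$. The nonparametric counterpart is Theorem 6.2 of Reiß (2011). If $\sigma^2$ is bounded away from zero and $\alpha$-Hölder with $\alpha>(1+\sqrt5)/4$, then (1.1) is asymptotically equivalent to observing

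$$dY_t=\sqrt{2\sigma(t)}\,dt+\delta^{1/2}n^{-1/4}\,dW_t,\qquad t\in[0,1]. \tag{1.2}$$

Reiß's proof passes to a continuous-time model, makes the volatility piecewise constant and expands each block in a cosine basis. It then applies the coupling theory of Grama and Nussbaum (2002) and the theorem of Brown and Low (1996), shows that the dependence between blocks is negligible, and globalizes by sample splitting as in Nussbaum (1996). Whether less regularity suffices is posed there as an open problem. Holtz (2018) reaches regularity above $1/2$ for semiparametric efficiency bounds, using neighbourhoods of size $n^{-1/4}$. Butucea, Meister and Rohde (2024) treat general Gaussian covariance models through a central limit theorem in total variation, for a slowly growing number of parameters. We know of no other proof of the global theorem.

The proof given here needs none of these results. We let the noise level decrease continuously to $\delta$, which turns the data into a diffusion in $\mathbb R^n$. After an estimated drift is subtracted, the remaining drift is nearly the product of the estimation error and an observable vector. This product is nearly an isometric image of the estimation error, and undoing the isometry leaves a Gaussian shift.

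The result, Theorem 4.3, is equivalence for every $\alpha>1/2$. It holds for fixed $\delta$, and more generally for $\delta=\delta_n=o(\sqrt n)$ with

$$\delta_n^2\,n^{\gamma}\to\infty,\qquad \gamma=\frac{8\alpha+3}{8\alpha+5}. \tag{1.3}$$

Reiß states his theorem under the condition $\delta_n^2n^\alpha\to\infty$. This implies (1.3) if $\alpha\le(3+\sqrt{105})/16\approx0.828$. For larger $\alpha$ it does not, and we prove that equivalence fails whenever his condition holds and (1.3) does not. So the original statement is recovered in every case in which it is true.

Several ideas are borrowed. The diffusion is Eldan's (2013) stochastic localization, in the form given by El Alaoui and Montanari (2022). Eldan, Mikulincer and Zhai (2020) use it, with an adapted rotation of the Brownian motion, to prove central limit theorems. Comparing drifts by Girsanov's theorem is customary in equivalence theory for diffusions; see Dalalyan and Reiß (2007). Our isometry is the unbalanced Haar basis of Girardi and Sweldens (1997). Its use follows the multiresolution arguments of Brown, Carter, Low and Zhang (2004) and Reiß (2008). The last step of the proof is Le Cam's (1974) argument on additional observations.

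We write $\Delta$ for the Le Cam distance and KL for the Kullback–Leibler divergence. The pseudometric $\Delta$ is unchanged by passing to a sufficient statistic, and it does not increase when the same independent experiment is added to both sides. For experiments on one sample space, $\Delta^2\le\sup_\theta \mathrm{KL}(P_\theta,Q_\theta)$. See Le Cam and Yang (2000) for this background.

Section 2 introduces the diffusion, Section 3 approximates its drift, and Section 4 deduces the theorem. Section 5 discusses the noise level. The Appendix contains the remaining proofs.

## 2. The regression and diffusion model

Fix $\alpha\in(1/2,1]$ and $0<a<R$, and let $[f]_\alpha$ denote the Hölder seminorm on $[0,1]$. The parameter $\theta=\sigma^2$ ranges over

$$\mathcal S=\{\theta:\ \|\theta\|_\infty+[\theta]_\alpha\le R,\ \theta\ge a\}.$$

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\alpha,a,R$.

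**Definition 2.1.** Let $\mathcal E_0$ be the experiment (1.1). Let $\mathcal G(N')$ be the experiment of observing $dY_t=\sqrt{2\sigma(t)}\,dt+(N')^{-1/2}dW_t$ on $[0,1]$. Put

$$N=\sqrt n/\delta,\qquad T=(n\delta^2)^{-1}=(N/n)^2,$$

so that (1.2) is $\mathcal G_0:=\mathcal G(N)$.

Until Section 5 we assume that $T\le1$, that is $N\le n$, and that $N$ exceeds a large constant.

A function $f$ on $[0,1]$ is identified with the vector $(f(i/n))_{i\le n}$, and $M_f$ is the corresponding diagonal matrix. Products and quotients of vectors are taken coordinatewise. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|X\|_{(p)}=(\mathbb E\|X\|^p)^{1/p}$.

Let $(Dx)_i=x_i-x_{i-1}$, with $x_0=0$. For $s>0$ and $\theta\in[a,R]^n$ set

$$\nu=n\sqrt s,\qquad L=s^{-1/2}D^\top,\qquad G_\theta=(M_\theta+L^\top L)^{-1},\qquad H_\theta=LG_\theta .$$

The number $\nu$ is the effective sample size at time $s$, and it equals $N$ at $s=T$. For $\theta,\vartheta\in[a,R]^n$ we have the resolvent identity

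$$G_\vartheta-G_\theta=G_\vartheta M_{\theta-\vartheta}G_\theta \tag{2.1}$$

and the following elementary bounds, checked in Section A.1:

$$\|G_\theta\|+\|H_\theta\|+\|LG_\theta L^\top\|\lesssim1,\qquad \|G_\theta\|_{\rm HS}^2+\|H_\theta\|_{\rm HS}^2\lesssim\operatorname{tr}G_\theta\lesssim\nu, \tag{2.2}$$

$$\mathrm{KL}\big(N(0,G_\theta^{-1}),N(0,G_\vartheta^{-1})\big)\lesssim\nu\,\|\theta-\vartheta\|_\infty^2 . \tag{2.3}$$

**Definition 2.2.** Let $S$ be a random vector with $DS\sim N(0,M_\theta)$, and let $W$ be an independent Brownian motion in $\mathbb R^n$. Put

$$\xi_s=sS+W_s,\qquad Z_s=D\xi_s/s\sim N(0,G_\theta^{-1}).$$

Let $N_0=N^{1/4}$ and $s_0=(N_0/n)^2$. The experiment $\mathcal E_1$ consists in observing $(\xi_s)_{s_0\le s\le T}$, and $\mathcal E_{\rm init}$ in observing $\xi_{s_0}$.

Given $\xi_s$, the path before time $s$ is a Brownian bridge independent of $S$. Hence $Z_T$ is sufficient in $\mathcal E_1$. In $\mathcal E_0$ the vector $\sqrt n\,DY$ has the law of $Z_T$, except that $\theta(i/n)$ is replaced by the mean of $\theta$ over $[(i-1)/n,i/n]$. So (2.3) gives

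$$\Delta(\mathcal E_0,\mathcal E_1)^2\lesssim Nn^{-2\alpha}\le N^{1-2\alpha}. \tag{2.4}$$

By the bridge property and Gaussian conditioning,

$$\mathbb E[S\mid\xi_u,\,u\le s]=\xi_s/s-\mathbb E[W_s/s\mid Z_s]=\xi_s/s-s^{-1/2}H_\theta Z_s=:\mu_\theta(s,\xi_s).$$

The innovation theorem (Liptser and Shiryaev, 2001, Theorem 7.12) says that subtracting the integral of this conditional drift from $\xi$ leaves a Brownian motion $\bar W$ in the filtration of $\xi$. Thus

$$d\xi_s=\mu_\theta(s,\xi_s)\,ds+d\bar W_s. \tag{2.5}$$

## 3. Localization

Fix $s\in[s_0,T]$, write $Z=Z_s$, and put

$$h=\nu^{-1/(2\alpha+1)},\qquad v=h^\alpha,\qquad\text{so that}\quad \nu v^2=1/h .$$

We approximate $(H_{\hat\theta}-H_\theta)Z=\sqrt s\,(\mu_\theta-\mu_{\hat\theta})$ for a preliminary estimator $\hat\theta$. The first three lemmas are proved in the Appendix.

**Lemma 3.1.** *There is an estimator $\hat\theta:[0,1]\to[a,R]$, Borel in $(s,Z)$, with the following property. For each $\theta\in\mathcal S$, the error $g=\theta-\hat\theta$ satisfies*

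$$\|g\|_\infty\le\Lambda v,\qquad [g]_\alpha\le\Lambda,\qquad \mathbb E\|g\|_{L^2}^2\lesssim v^2,$$

*where $\Lambda\ge1$ is a random variable with $\|\Lambda\|_{(8)}\lesssim\log\nu$.*

The matrix $H_\vartheta$ almost commutes with multiplication by a Hölder function.

**Lemma 3.2.** *For every $\vartheta\in[a,R]^n$ and every $g$, we have $\|H_\vartheta M_g-M_gH_\vartheta\|\lesssim[g]_\alpha\,\nu^{-\alpha}$.*

The variance-stabilizing transformation at time $s$ is

$$\psi_s(x)=\frac14\int_0^x y^{-3/4}(1+sy)^{1/2}(1+sy/4)^{-5/4}\,dy .$$

Note that $\psi_0(\sigma^2)=\sqrt\sigma$. Uniformly in $x\in[a,R]$ and $s\in[0,1]$,

$$\psi_s'\asymp1,\qquad|\psi_s''|\lesssim1,\qquad \psi_s'(x)/\psi_0'(x)=1+\tfrac3{16}sx+O(s^2). \tag{3.1}$$

**Lemma 3.3.** *Let $\tau_i$ be the standard deviation of the $i$th coordinate of $z^*=H_\theta G_\theta Z/\psi_s'(\theta)$. Then $\sum_i(\tau_i-\sqrt{\nu/n})^2\lesssim1/h$.*

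We now construct the isometry. Choose $J$ with $2^J\le n<2^{J+1}$. Dyadic intervals in $(0,1]$ are taken open on the left and closed on the right, so each one of length $2^{-J}$ contains a point $i/n$. Let $\Pi_j$ be the $L^2$-projection onto the functions that are constant on dyadic intervals of length $2^{-j}$. Put $\Pi=\Pi_J$, and let $V\subset L^2$ be its range. Write $f_0=\Pi_0f$ and $f_j=(\Pi_j-\Pi_{j-1})f$. For $z\in\mathbb R^n$ let $z_I=\mathbf 1_Iz$ and

$$\rho_j(z)^2=\sum_{I\text{ dyadic},\ |I|=2^{-j}}\big(\|z_I\|-\sqrt{\nu|I|}\big)^2 .$$

**Lemma 3.4.** *There is a linear isometry $U_z:V\to\mathbb R^n$, Borel in $z$, such that for all $f\in L^2$*

$$\|(\Pi f)z-\sqrt\nu\,U_z\Pi f\|\le3\sum_{j=0}^J\|f_j\|_\infty\,\rho_j(z).$$

*Proof.* We define unit vectors $e_I$, supported in $I$, with $z_I=\|z_I\|e_I$. On the finest level we normalize $z_I$, making a fixed choice if $z_I=0$. If $I$ has halves $I',I''$, write

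$$x=(\|z_{I'}\|,\|z_{I''}\|)=\|x\|\,(p,q)$$

with a unit vector $(p,q)$, again fixed if $x=0$. Then put

$$e_I=pe_{I'}+qe_{I''},\qquad e_I^\perp=qe_{I'}-pe_{I''}.$$

The vectors $e_{(0,1]}$ and $e_I^\perp$, for $|I|>2^{-J}$, are orthonormal. Let $U_z$ map the constant $1$ to $e_{(0,1]}$, and the Haar function $|I|^{-1/2}(\mathbf 1_{I'}-\mathbf 1_{I''})$ to $e_I^\perp$.

It suffices to bound $\|f_jz-\sqrt\nu\,U_zf_j\|$ for each $j$. For $j=0$ it equals $|f_0|\rho_0(z)$. For $j\ge1$ and $|I|=2^{1-j}$, we have $f_j=c(\mathbf 1_{I'}-\mathbf 1_{I''})$ on $I$, with $|c|\le\|f_j\|_\infty$. Put $r=\sqrt{\nu|I|}$ and $x^\circ=(r,r)/\sqrt2$. The restriction of $f_jz-\sqrt\nu\,U_zf_j$ to $I$ has norm $|c|\,\|x-r(q,p)\|$. Since $x^\circ$ has equal coordinates and length $r$,

$$\|x-r(q,p)\|\le\|x-x^\circ\|+\|x^\circ-r(p,q)\|\le2\|x-x^\circ\|+\big|\|x\|-r\big|\le3\|x-x^\circ\|.$$

Squaring and summing over $I$ gives the claim. $\square$

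The lemmas combine into the main estimate. Put $\kappa=(2\alpha-1)/(4\alpha+2)$.

**Proposition 3.5.** *Let $z=H_{\hat\theta}G_{\hat\theta}Z/\psi_s'(\hat\theta)$ and $U=U_z$. Then, uniformly in $\theta\in\mathcal S$,*

$$\mathbb E\big\|(H_{\hat\theta}-H_\theta)Z-\sqrt\nu\,U\Pi\big(\psi_s(\theta)-\psi_s(\hat\theta)\big)\big\|^2\lesssim\nu^{-\kappa}.$$

*Proof.* Put $g=\theta-\hat\theta$, $f=\psi_s(\theta)-\psi_s(\hat\theta)$ and $\eta=G_\theta Z\sim N(0,G_\theta)$. Then $\|\eta\|_{(4)}\lesssim\sqrt\nu$, $\|f\|_\infty\lesssim\Lambda v$ and $[f]_\alpha\lesssim\Lambda$. By (2.1),

$$(H_{\hat\theta}-H_\theta)Z=H_{\hat\theta}(g\eta),\qquad G_{\hat\theta}Z=\eta+G_{\hat\theta}(g\eta). \tag{3.2}$$

Together with (2.1), (2.2) and (3.1), this gives $\|z\|\lesssim\|\eta\|$ and $\|z-z^*\|\lesssim\Lambda v\|\eta\|$.

Write $\approx$ for equality up to a vector of norm $O(\Lambda^2v^2\|\eta\|)$, and note that $n^{-\alpha}\le\nu^{-\alpha}\le v^2$. We use in turn Lemma 3.2, (3.2), Taylor's formula and $\|f-\Pi f\|_\infty\lesssim\Lambda n^{-\alpha}$ to get

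$$H_{\hat\theta}(g\eta)\approx g\,H_{\hat\theta}\eta\approx g\,\psi_s'(\hat\theta)\,z\approx fz\approx(\Pi f)z .$$

Now apply Lemma 3.4. We have $\|f_j\|_\infty\lesssim\Lambda\min(v,2^{-j\alpha})$ and $\rho_j(z)\le\rho_j(z^*)+\|z-z^*\|$. Hence the norm in the proposition is $O(\Lambda^2\Xi)$, where

$$\Xi=v^2\|\eta\|+\sum_{j=0}^J\min(v,2^{-j\alpha})\big(\rho_j(z^*)+v\|\eta\|\big).$$

To bound $\rho_j(z^*)$, let $\tau_I^2=\sum_{i/n\in I}\tau_i^2$, and let $n_I$ be the number of points $i/n$ in $I$. Split

$$\|z_I^*\|-\sqrt{\nu|I|}=\big(\|z^*_I\|-\tau_I\big)+\big(\tau_I-\sqrt{n_I\nu/n}\big)+\big(\sqrt{n_I\nu/n}-\sqrt{\nu|I|}\big).$$

The vector $z^*$ is centred Gaussian with a covariance matrix of bounded norm. So the first term has bounded fourth moment, by (A.1) below. The squares of the second terms sum over $I$ to $O(1/h)$, by Lemma 3.3 and the reverse triangle inequality. The third term is at most $1$ in absolute value. Therefore $\|\rho_j(z^*)\|_{(4)}\lesssim2^{j/2}+h^{-1/2}$.

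Since $v\sqrt\nu=h^{-1/2}$ and $\alpha>1/2$, it follows that

$$\|\Xi\|_{(4)}\lesssim\sum_{j\ge0}\min(h^\alpha,2^{-j\alpha})\,(2^{j/2}+h^{-1/2})\lesssim h^{\alpha-1/2}\log\nu=\nu^{-\kappa}\log\nu .$$

By the Cauchy–Schwarz inequality, $\mathbb E\Lambda^4\Xi^2\lesssim\nu^{-2\kappa}\log^6\nu\lesssim\nu^{-\kappa}$. $\square$

## 4. Globalization

The estimator and the isometry at time $s$ are functions of $\xi_s$. They can therefore be inserted into the drift, and no sample splitting is needed.

We use Girsanov's theorem in the following form (Karatzas and Shreve, 1991, Propositions 5.3.6 and 5.3.10). For a Borel drift $b$ of linear growth and any initial law, the equation $d\xi_s=b(s,\xi_s)\,ds+dW_s$ on $[s_0,T]$ has a unique solution in law. This law has the usual exponential density with respect to Brownian motion with the same initial law. In particular, two such laws $P,P'$ with the same initial law satisfy

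$$\mathrm{KL}(P,P')=\frac12\,\mathbb E_P\int_{s_0}^T\|b-b'\|^2\,ds .$$

**Definition 4.1.** For functions $(\chi_s)$ on $[a,R]$, consider the observation

$$d\beta_s=\sqrt{\nu/s}\;\Pi\chi_s(\theta)\,ds+dW_s,\qquad s_0\le s\le T, \tag{4.1}$$

where $W$ is a standard Brownian motion in $V$. Call this experiment $\mathcal G_1$ if $\chi_s=\psi_s$, and $\mathcal G_2$ if $\chi_s=\psi_0$.

**Proposition 4.2.** *We have*

$$\Delta(\mathcal E_1,\mathcal E_{\rm init}\otimes\mathcal G_1)^2\lesssim N_0^{-\kappa},\qquad \Delta(\mathcal E_1,\mathcal E_{\rm init}\otimes\mathcal G_2)^2\lesssim N_0^{-\kappa}+T^2N^{1/(2\alpha+1)} .$$

*Proof.* Let $P_\theta$ be the law of the path in $\mathcal E_1$. With $\hat\theta$ and $U$ computed from $Z_s$, define

$$b=\mu_{\hat\theta}-\sqrt{\nu/s}\;U\Pi\chi_s(\hat\theta),\qquad u_\theta(s)=\sqrt{\nu/s}\;\Pi\chi_s(\theta).$$

The function $b(s,\xi_s)$ is Borel, has linear growth and does not involve $\theta$. Let $Q_\theta$ be the law of the diffusion with drift $b+Uu_\theta$ and the same initial law as $P_\theta$.

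We first identify the experiment $(Q_\theta)$. Let $Q$ have drift $b$ and a standard normal initial law. All these measures are mutually absolutely continuous, so

$$\beta_s=\int_{s_0}^sU^*(d\xi_r-b\,dr)$$

is a statistic. Since $U^*U=\mathrm{Id}_V$,

$$\frac{dQ_\theta}{dQ}=p_\theta(\xi_{s_0})\exp\Big(\int_{s_0}^T\langle u_\theta,d\beta\rangle-\frac12\int_{s_0}^T\|u_\theta\|_{L^2}^2\,ds\Big),$$

where $p_\theta$ is the ratio of the initial densities. Hence $(\xi_{s_0},\beta)$ is sufficient. Under $Q_\theta$, Lévy's characterization shows that $\beta-\int u_\theta\,ds$ is a Brownian motion in $V$, independent of $\xi_{s_0}$. So $(Q_\theta)$ is exactly equivalent to the product of $\mathcal E_{\rm init}$ and (4.1).

By (2.5),

$$\mathrm{KL}(P_\theta,Q_\theta)=\frac12\int_{s_0}^T\mathbb E\big\|(H_{\hat\theta}-H_\theta)Z_s-\sqrt\nu\,U\Pi\big(\chi_s(\theta)-\chi_s(\hat\theta)\big)\big\|^2\,\frac{ds}s .$$

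Note that $ds/s=2\,d\nu/\nu$, with $\nu$ running from $N_0$ to $N$. For $\chi_s=\psi_s$, Proposition 3.5 bounds the integral by $O(N_0^{-\kappa})$.

For $\chi_s=\psi_0$ we use $|\psi_s'-\psi_0'|\lesssim s$. The bound on the expectation then gains a term of order

$$\nu s^2\,\mathbb E\|\theta-\hat\theta\|_{L^2}^2\lesssim T^2\nu^{1/(2\alpha+1)},$$

whose integral is $O(T^2N^{1/(2\alpha+1)})$. $\square$

It remains to simplify $\mathcal G_2$ and to remove $\mathcal E_{\rm init}$. Put $N_1=N-N_0$, so that $\int_{s_0}^T\nu\,ds/s=2N_1$. A sufficient statistic in $\mathcal G_2$ is

$$\frac1{\sqrt2\,N_1}\int_{s_0}^T\sqrt{\nu/s}\;d\beta_s\sim N\big(\Pi\sqrt{2\sigma},\,N_1^{-1}\mathrm{Id}_V\big).$$

Thus $\mathcal G_2$ is equivalent to $\mathcal G(N_1)$ with the drift $\sqrt{2\sigma}$ replaced by its projection. Consequently

$$\Delta(\mathcal G_2,\mathcal G(N_1))^2\lesssim Nn^{-2\alpha}\le N^{1-2\alpha}. \tag{4.2}$$

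Let $\mathcal H$ be either $\mathcal E_{\rm init}$ or $\mathcal G(N_0)$. In both cases the divergence between two $[a,R]$-valued parameters $\theta,\vartheta$ is $O(N_0\|\theta-\vartheta\|_\infty^2)$; for $\mathcal E_{\rm init}$ this is (2.3).

In $\mathcal G(N_1)$, average the observation over $k=\lceil N^{1/3}\rceil$ equal cells. Truncate the averages to the range of $x\mapsto\sqrt2\,x^{1/4}$ on $[a,R]$, and invert this map. The resulting estimator $\tilde\theta$ satisfies

$$\mathbb E\|\tilde\theta-\theta\|_\infty^2\lesssim k^{-2\alpha}+k^2/N\lesssim N^{-1/3}.$$

Now simulate $\mathcal H$ with parameter $\tilde\theta$. By the chain rule for KL, the joint law obtained is within divergence $O(N_0N^{-1/3})$ of the law in $\mathcal H\otimes\mathcal G(N_1)$. In the other direction we simply discard $\mathcal H$. Hence

$$\Delta\big(\mathcal H\otimes\mathcal G(N_1),\,\mathcal G(N_1)\big)^2\lesssim N^{-1/12}. \tag{4.3}$$

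By sufficiency, $\mathcal G(N_0)\otimes\mathcal G(N_1)$ is equivalent to $\mathcal G_0$. So (2.4), Proposition 4.2, (4.2) and (4.3) control every link of the chain

$$\mathcal E_0,\quad\mathcal E_1,\quad\mathcal E_{\rm init}\otimes\mathcal G_2,\quad\mathcal E_{\rm init}\otimes\mathcal G(N_1),\quad\mathcal G(N_1),\quad\mathcal G_0 .$$

Since $TN^{1/(4\alpha+2)}=(\delta^2n^\gamma)^{-(8\alpha+5)/(8\alpha+4)}$, we have proved the main result.

**Theorem 4.3.** *Let $\alpha\in(1/2,1]$, $0<a<R$ and $\gamma=(8\alpha+3)/(8\alpha+5)$. For $n\delta^2\ge1$,*

$$\Delta(\mathcal E_0,\mathcal G_0)\lesssim(\delta/\sqrt n)^{\kappa/8}+(\delta^2n^\gamma)^{-(8\alpha+5)/(8\alpha+4)} .$$

*In particular, (1.1) and (1.2) are asymptotically equivalent over $\mathcal S$ if $\delta_n/\sqrt n\to0$ and $\delta_n^2n^\gamma\to\infty$. This includes every fixed $\delta>0$.*

Smoother parameter classes are covered by inclusion.

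## 5. Discussion

The second term in Theorem 4.3 reflects a real difference between the models. By (3.1), the discrete observations carry slightly more information than $\mathcal G_0$, by a relative amount of order $T$. This excess can be detected by estimating about $N^{1/(2\alpha+1)}$ coefficients at once, as we show in Section A.5.

**Proposition 5.1.** *Suppose that $\delta_n/\sqrt n\to0$ and $n\delta_n^2\to\infty$. If $\delta_n^2n^\gamma$ does not tend to infinity, then $\Delta(\mathcal E_0,\mathcal G_0)$ does not tend to zero.*

For example, $\alpha=0.9$ and $\delta_n^2=n^{-0.85}$ satisfy the hypotheses printed in Theorem 6.2 of Reiß (2011). But $\gamma<0.84$, so equivalence fails. The discrepancy can be traced to the last display of Section A.2 of that paper. There a term of order $\delta^{-4}n^{-1}$ is absorbed into $O(\delta^{-4}n^{-2\alpha})$, which requires $\alpha\le1/2$. The equivalence for fixed $\delta$ is unaffected.

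The condition $\delta_n/\sqrt n\to0$, that is $N\to\infty$, is a standing assumption in Reiß's proof. The other regimes are easily settled. If $N\to0$, both experiments become uninformative and hence equivalent; for $\mathcal E_0$ this follows from (2.3).

If $N$ stays in a compact subset of $(0,\infty)$, equivalence fails. For the constant parameters $R$ and $a$, the likelihood ratio in $\mathcal E_0$ satisfies

$$\frac{dP_R}{dP_a}\ge\det\big(\mathrm{Id}+(R-a)G_a\big)^{-1/2}\ge e^{-CN}$$

by (2.2) with $s=T$. The inequality $P_R\ge e^{-CN}P_a$ is preserved by Markov kernels. The two shifted normal laws in $\mathcal G_0$ violate it by an amount bounded away from zero.

## Appendix

### A.1. Matrix and moment bounds

For any matrix $L$ we have $\|G_\theta\|\le1/a$ and $\|LG_\theta^{1/2}\|\le1$. This gives all of (2.2) except the bound on the trace.

The eigenvalues of $DD^\top$ are $4\sin^2\frac{(2r-1)\pi}{4n+2}\gtrsim r^2/n^2$, for $r=1,\dots,n$. Therefore

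$$\operatorname{tr}G_\theta\lesssim\sum_{r\ge1}(1+r^2/\nu^2)^{-1}\lesssim\nu .$$

The eigenvalues $\lambda_r$ of $G_\vartheta^{1/2}G_\theta^{-1}G_\vartheta^{1/2}=\mathrm{Id}+G_\vartheta^{1/2}M_{\theta-\vartheta}G_\vartheta^{1/2}$ lie in $[a/R,R/a]$. So the divergence in (2.3) equals

$$\tfrac12\sum_r(\lambda_r-1-\log\lambda_r)\lesssim\sum_r(\lambda_r-1)^2\le\|\theta-\vartheta\|_\infty^2\,\|G_\vartheta\|_{\rm HS}^2,$$

and (2.3) follows from (2.2).

Finally, let $X\sim N(0,\Sigma)$ and $\tau^2=\operatorname{tr}\Sigma>0$. Diagonalizing $\Sigma$ writes $\|X\|^2-\tau^2$ as a weighted sum of independent centred $\chi^2_1$ variables. Hence

$$\big\|\,\|X\|-\tau\big\|_{(4)}\le\tau^{-1}\big\|\,\|X\|^2-\tau^2\big\|_{(4)}\lesssim\tau^{-1}\|\Sigma\|_{\rm HS}\le\|\Sigma\|^{1/2}. \tag{A.1}$$

### A.2. Proof of Lemma 3.1

We use a pre-averaging estimator, as in Jacod et al. (2009) and Section 8 of Reiß (2011). Let $q=\lceil s^{-1/2}\rceil$. Take the unit vector proportional to $\sin(\pi i/(q+1))\,\mathbf 1_{\{1\le i\le q\}}$, and let $w$ run through those of its translates by multiples of $q+1$ that fit into $\{1,\dots,n\}$.

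The vectors $w$ have disjoint supports, so do the vectors $Lw$, and $\|Lw\|\le\pi$. Thus the variables $\langle w,Z\rangle$ are independent centred Gaussians with bounded variances. The variable

$$y_w=\langle w,Z\rangle^2-\|Lw\|^2$$

has mean $\sum_iw_i^2\,\theta(i/n)$.

Divide $(0,1]$ into $m=\lceil1/h\rceil$ equal cells with midpoints $t_k$. Each cell contains the supports of $\asymp\nu h=v^{-2}$ of the vectors $w$. Define $\hat\theta(t_k)$ as the average of the corresponding $y_w$, truncated to $[a,R]$. Interpolate linearly between the midpoints, and extend by constants at both ends.

The bias of each average is at most $Rv$. Bernstein's inequality therefore gives $\mathbb E\exp(c|g(t_k)|/v)\lesssim1$ for some $c>0$. It follows that $\mathbb Eg(t)^2\lesssim v^2$ for every $t$. It also follows that

$$\Lambda=C\big(1+\max_k|g(t_k)|/v\big)$$

satisfies $\|\Lambda\|_{(8)}\lesssim\log\nu$.

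We have $\|g\|_\infty\lesssim\Lambda v/C$, and $\hat\theta$ has Lipschitz constant $O(\Lambda h^{\alpha-1}/C)$. Use the first bound at distances above $h$, and the second together with $[\theta]_\alpha\le R$ at distances below $h$. This gives $[g]_\alpha\lesssim\Lambda/C$. A large constant $C$ completes the proof. $\square$

### A.3. Proof of Lemma 3.2

Let $\bar g$ be the linear interpolant of $g$ with mesh $1/\lceil\nu\rceil$. Then $\|g-\bar g\|_\infty\le[g]_\alpha\nu^{-\alpha}$, so by (2.2) it suffices to treat $M=M_{\bar g}$.

The commutator $K=LM-ML$ has a single nonzero diagonal. Its entries are bounded by $\operatorname{Lip}(\bar g)/\nu\lesssim[g]_\alpha\nu^{-\alpha}$. Write $G=G_\vartheta$ and $H=H_\vartheta$. From $GM-MG=-G(L^\top K-K^\top L)G$ we obtain

$$HM-MH=KG-(LGL^\top)KG+HK^\top H .$$

By (2.2), this has norm $O(\|K\|)$. $\square$

### A.4. Proof of Lemma 3.3

The covariance matrix of $H_\theta G_\theta Z$ is $LG_\theta^3L^\top=\Gamma\Gamma^\top$, where $\Gamma$ is the $n\times2n$ matrix

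$$\Gamma(\theta,L)=\big(H_\theta G_\theta M_{\sqrt\theta},\ H_\theta H_\theta^\top\big).$$

So $\tau_i\,\psi_s'(\theta(i/n))$ is the norm of the $i$th row of $\Gamma$.

Group the indices into blocks according to the $m=\lceil1/h\rceil$ cells of Section A.2. We make two changes to $\Gamma$.

First replace $\theta$ by $\theta^\circ$, which is constant on each cell and agrees with $\theta$ at its midpoint. Then $\|\theta-\theta^\circ\|_\infty\le Rv$. By (2.1) and (2.2), $\Gamma$ changes by $O(v\sqrt\nu)=O(h^{-1/2})$ in Hilbert–Schmidt norm.

Next replace $L$, which acts by $(Lx)_i=s^{-1/2}(x_i-x_{i+1})$ with $x_{n+1}=0$, by the matrix $L^\circ$ that takes these differences cyclically within each block. Only $m$ rows change. Taking products and inverses, we see that $\Gamma$ changes by a matrix of rank $O(m)$. This matrix has bounded norm, because the operator norm bounds in (2.2) hold for every $L$. So this change is also $O(h^{-1/2})$ in Hilbert–Schmidt norm.

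The row norms $\tau_i^\circ$ of $\Gamma^\circ=\Gamma(\theta^\circ,L^\circ)$ therefore satisfy

$$\sum_i\big(\tau_i\,\psi_s'(\theta(i/n))-\tau_i^\circ\big)^2\lesssim1/h. \tag{A.2}$$

The matrix $\Gamma^\circ\Gamma^{\circ\top}$ is block diagonal with circulant blocks. On a block of size $k$ where $\theta^\circ=x$, it follows that

$$(\tau_i^\circ)^2=\frac1k\sum_{r=1}^k\varphi(2\pi r/k),\qquad \varphi=\frac{y}{(x+y)^3},\qquad y(\omega)=\frac{2-2\cos\omega}s .$$

The total variation of $\varphi$ on $[0,2\pi]$ is bounded uniformly in $s$. So this Riemann sum is within $O(1/k)$ of the mean of $\varphi$. To compute the mean, apply $\frac u2\,\partial_x\partial_u$ at $u=1/s$ to the identity

$$\frac1{2\pi}\int_0^{2\pi}\frac{d\omega}{x+u(2-2\cos\omega)}=(x^2+4ux)^{-1/2}.$$

The result is

$$\frac1{2\pi}\int_0^{2\pi}\varphi=\frac{2u(x+u)}{x^{3/2}(x+4u)^{5/2}}=\frac\nu n\,\psi_s'(x)^2 .$$

Since $(\sqrt A-\sqrt B)^2\le|A-B|$, each block contributes $O(1)$ to

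$$\sum_i\big(\tau_i^\circ-\sqrt{\nu/n}\;\psi_s'(\theta^\circ(i/n))\big)^2 .$$

This sum is therefore $O(1/h)$. Replacing $\theta^\circ$ by $\theta$ in it costs another $O(\nu v^2)=O(1/h)$. Together with (A.2) and $\psi_s'\asymp1$, this proves the lemma. $\square$

### A.5. Proof of Proposition 5.1

We compare Bayes risks on a hypercube, as Brown and Zhang (1998) do for other models.

Here $N\to\infty$ and $T\to0$. Let $m$ be the largest power of two not exceeding $N^{1/(2\alpha+1)}$. Along a subsequence, $T\ge c\,m^{-1/2}$. In this proof $c$ and $C$ are positive constants that may depend on the subsequence and change from line to line.

Suppose that $\Delta(\mathcal E_0,\mathcal G_0)\to0$. By (2.4) and Proposition 4.2, $\mathcal G_0$ is then asymptotically at least as informative as $\mathcal G_1$.

Let $\phi_k$ be the symmetric tent of height $(R-a)m^{-\alpha}/3$ on $((k-1)/m,k/m]$. The functions $a+\sum_k\omega_k\phi_k$, for $\omega\in\{0,1\}^m$, belong to $\mathcal S$. On this subfamily, each experiment $\mathcal G_i$, $i=0,1$, reduces to independent observations $N(\omega_kd_i,1)$, $k=1,\dots,m$. With $\ell_s=\psi_s(a+\phi_1)-\psi_s(a)$, the separations are

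$$d_0^2=2N\|\ell_0\|_{L^2}^2\asymp1,\qquad d_1^2=\int_{s_0}^T\|\Pi\ell_s\|_{L^2}^2\;\nu\,\frac{ds}s .$$

By (3.1), $\ell_s\ge(1+cs)\ell_0\ge0$ for small $s$, and $\Pi$ preserves these inequalities. The function $\ell_0$ is supported in one cell and has Lipschitz constant $O(m^{1-\alpha})$. Hence $\|\Pi\ell_0\|_{L^2}^2\ge(1-Cm^2/n^2)\|\ell_0\|_{L^2}^2$. Since $n\ge N\ge m^2$, for large $n$ we get

$$d_1^2\ge d_0^2\,(1-Cm^2/n^2)(1-N_0/N)(1+cT)\ge d_0^2\,(1+c\,m^{-1/2}).$$

Thus the error probabilities $p_i=\mathbb P(N(0,1)>d_i/2)$ satisfy $p_1\le p_0-c\,m^{-1/2}$. Moreover, $p_0$ stays bounded away from $0$ and $1$.

Put the uniform prior on $\omega$. Let the loss be $1$ if more than $mp_0$ coordinates are guessed wrongly, and $0$ otherwise. The posterior is a product measure, so coordinatewise likelihood ratio tests are optimal. The Bayes risk in $\mathcal G_i$ is therefore

$$\mathbb P\big(\mathrm{Bin}(m,p_i)>mp_0\big).$$

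By the central limit theorem, this tends to $1/2$ for $i=0$ and has upper limit strictly below $1/2$ for $i=1$. So $\mathcal G_0$ cannot be asymptotically at least as informative as $\mathcal G_1$, a contradiction. $\square$
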